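\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\par\smallskip\noindent{\bf Proof.} }{\hfill$\square$\par\smallskip}

\newcommand{\De}{\Delta}
\newcommand{\Om}{\Omega}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\vr}{\varrho}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\g}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\bu}{\bar u}
\newcommand{\bb}{\bar\beta}
\newcommand{\tV}{\widetilde V}
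\newcommand{\hW}{\widehat W}
\newcommand{\Ha}{{H_\alpha}}
\newcommand{\dU}{\mathsf{U}}
\newcommand{\du}{\mathsf{u}}
\newcommand{\dv}{\mathsf{v}}
\newcommand{\dG}{\mathsf{G}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\di}{{\rm div}\,}
\newcommand{\step}[1]{\medskip\par\noindent{\em #1}}

\begin{document}
\title{A viscous fluid coupled to a full von Karman shell:
well-posedness without rotational inertia\\ and a criterion for a global attractor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the system of Chueshov and Ryzhkova in which a 3D Stokes flow
interacts with a clamped full von Karman shallow shell. We prove that finite
energy solutions are unique, satisfy the energy equality and depend on the data
in a locally Lipschitz way in the energy norm, whether or not rotational inertia,
in-plane inertia and mechanical damping are present. Without rotational inertia
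the solutions gain a time derivative instantly.
Our second result concerns arbitrary autonomous loads and arbitrary curvatures.
A global attractor exists if and only if the shell is damped or has no rotational
inertia. It is then compact and finite-dimensional, and each solution tends to
a single equilibrium. In the remaining case each solution still approaches the
set of equilibria in the energy norm.
\end{abstract}

\section{Introduction}
The subject of this paper is the fluid--shell model introduced by Chueshov and
Ryzhkova in \cite{CR}. A viscous incompressible fluid, governed by the linearized
Navier--Stokes equations, fills a container whose lid is a thin shallow shell.
The shell moves both transversally and in its own plane, and it obeys the full
von Karman equations. Models with only one of these two motions have
finite-dimensional attractors without any mechanical damping, see
\cite{Chu11,CR1}.

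Let $\cO\subset\R^3$ be a bounded smooth domain with $\pd\cO=\overline\Om\cup S$.
Here $\Om$ is a domain in the plane $\{x_3=0\}$ with smooth boundary $\Gamma$,
the rigid wall $S$ lies in $\{x_3\le0\}$, and the outer normal on $\Om$ is
$n=(0;0;1)$. The displacement of the shell is $u=(\bu;w)$, with in-plane part
$\bu$ and transversal part $w$. The velocity $v$ and the pressure $p$ satisfy
\begin{equation}\label{fluid}
v_t-\nu\De v+\g p=G_f,\quad \di v=0\ \ \mbox{in }\cO,\qquad
v|_S=0,\quad v|_\Om=u_t,
\end{equation}
where $\nu>0$. Let $K={\rm diag}(k_1,k_2)$ be the matrix of the (smooth) initial
curvatures and let $\mu\in(0,1/2)$. The strain and the stress of the shell are
\[
\eps(u)=\eps_0(\bu)+Kw+\tfrac12\g w\otimes\g w,\qquad \sN(u)=\sC\eps(u),
\]
where $\eps_0(\bu)=\frac12(\g\bu+\g^T\bu)$ and
$\sC\eps=2\eps+\frac{2\mu}{1-\mu}({\rm tr}\,\eps)I$. Write
$(\bar\tau;\tau_3)=[\nu(\g v+\g^Tv)-pI]n$ for the traction on $\Om$ and put
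$M_\al=1-\al\De$. The shell equations are
\begin{gather}
M_\al(w_{tt}+\ga w_t)+\De^2w+{\rm tr}\{K\sN(u)\}-\di\{\sN(u)\g w\}=G_3-\tau_3,
\label{trans}\\
\vr\bu_{tt}-\di\sN(u)=\bar G-\bar\tau,\label{inpl}\\
\bu=0,\quad w=0,\quad \g w=0\quad\mbox{on }\Gamma.\label{bc}
\end{gather}
The constants $\al,\vr,\ga\ge0$ measure rotational inertia, in-plane inertia and
mechanical damping. At $t=0$ one prescribes $v$, $u$, $w_t$ and, if $\vr>0$,
also $\bu_t$. By incompressibility $\int_\Om w$ does not depend on time.

For $\al>0$ it is shown in \cite{CR} that weak solutions exist, are unique and
depend continuously on the initial data. The proof uses the methods of Sedenko
\cite{Sed} and of Koch and Lasiecka \cite{KL}, and it gives no modulus of
continuity in the energy norm. A compact attractor is obtained there under three
more hypotheses: $\ga>0$, the only load is $G_3$, and the set of equilibria is
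bounded. The paper \cite{CR} leaves open uniqueness for $\al=0$, the long-time
behavior for $\ga=0$, and the case of general loads.

Ryzhkova \cite{Ryz} studied the flat plate with $\al=\ga=0$. She worked with
strong solutions and found an attractor in a stronger phase space when the
in-plane loads are small. Uniqueness of weak solutions is recorded as open in
\cite{Ryz}. That paper also suggests, in view of the linear theory of Avalos and
Bucci \cite{AB}, that there is no attractor when $\al>0$ and $\ga=0$.

We settle all these questions. Our main result, Theorem~\ref{th:WP}, gives
well-posedness in the energy space for all $\al,\vr,\ga\ge0$. The dependence on
the data is locally Lipschitz, uniformly in $\al$ and $\ga$, which strengthens
\cite{CR} for $\al>0$ as well. Theorem~\ref{th:attr} shows, with no restriction
on the size or direction of the loads or on the curvatures, that
\begin{center}
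{\em a global attractor exists if and only if $\al=0$ or $\ga>0$.}
\end{center}

The proof of Theorem~\ref{th:WP} rests on two facts, both due to the viscosity.
First, every weak solution satisfies $\bu\in L_2(0,T;H^{3/2})$. Gains of half a
derivative were known for strong solutions, see \cite[Section~2.3]{Ryz}; we
obtain one at the energy level by means of an explicit solenoidal lifting.
Second, after this gain the energy balance for a difference of solutions contains
only one critical term, and a frequency-localized correction of the energy
controls it. This correction is an elementary instance of the paraproduct and
normal form ideas of Bony \cite{Bony} and Shatah \cite{Sha}. For the long-time
analysis we use the quasi-stability method of Chueshov and Lasiecka
\cite{CL,Chu15}, including their way of exploiting the dissipation integral, and
the Stokes multiplier of \cite{CR1,CR}.

Section~\ref{sec:pre} contains the spaces, the liftings and the nonlinear
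estimates. Well-posedness is proved in Section~\ref{sec:WP}. Equilibria are
treated in Section~\ref{sec:stat} and attractors in Section~\ref{sec:attr}.

\section{Preliminaries}\label{sec:pre}
\subsection{Spaces and notations}
We write $\|\cdot\|_D$ and $(\cdot,\cdot)_D$ for the norm and the inner product of
$L_2(D)$, and omit $D$ when $D=\Om$. The norm of $H^s(\Om)$ is $\|\cdot\|_s$.
For $s\ge0$ we denote by $|f|_s$ the $H^s(\R^2)$-norm of the extension of $f$ by
zero, and by $H^s_*$ the space of functions for which it is finite. The same
symbols serve for vector functions. We use the following standard facts, see
\cite{LM,Tri}. One has $H^s_*=[L_2(\Om),H^k_0(\Om)]_{s/k}$ for $0\le s\le k$,
$k=1,2$. On $\R^2$,
\begin{equation}\label{prod}
H^s\subset L_{2/(1-s)},\quad H^s\cdot H^{s'}\subset H^{s+s'-1}\ \ (0<s,s'<1),
\quad H^{3/2}\cdot H^{1/2}\subset H^{1/2}.
\end{equation}

A hat over a space of scalar functions indicates zero mean over $\Om$. We fix
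$\chi_0\in C_0^\infty(\Om)$ with $\int\chi_0=1$. Let $\Ha=\widehat H^1_0(\Om)$ if
$\al>0$ and $\Ha=\widehat L_2(\Om)$ if $\al=0$, with
$\|\delta\|_\Ha^2=\|\delta\|^2+\al\|\g\delta\|^2$. Displacements belong to
\[
W=[H^1_0(\Om)]^2\times H^2_0(\Om),\qquad
\|u\|_W^2=a(\bu,\bu)+\|\De w\|^2,
\]
where $a(\bu,\bb)=(\sC\eps_0(\bu),\eps_0(\bb))$. We put
$W_m=\{u\in W:\int w=m\}$ and $\hW=W_0$.

For the fluid we use
\[
V=\{\psi\in[H^1(\cO)]^3:\ \di\psi=0,\ \psi|_S=0\},\qquad
\|\psi\|_V^2=\tfrac12\|\g\psi+\g^T\psi\|_\cO^2 .
\]
By Korn's inequality the norms of $W$ and $V$ are equivalent to the usual ones.
The trace $\psi|_\Om=\beta=(\bb;\delta)$ of $\psi\in V$ satisfies
\begin{equation}\label{trace}
|\beta|_{1/2}\le C\|\psi\|_V,\qquad \textstyle\int\delta=0 .
\end{equation}
With this notation for the trace, let
\begin{align*}
\cV&=\{\psi\in V:\delta\in\Ha\},&\|\psi\|_\cV^2&=\|\psi\|_V^2+\al\|\g\delta\|^2,\\
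\tV&=\{\psi\in V:\beta\in\hW\},&\|\psi\|_{\tV}^2&=\|\psi\|_V^2+\|\beta\|_W^2 .
\end{align*}
The dissipation is the symmetric form $b$ on $\cV$ with
$b(\psi,\psi)=\nu\|\psi\|_V^2+\ga\|\delta\|_\Ha^2$.

The space $Z$ of velocities consists of the triples
$\zeta=(\psi;\bb;\delta)$ in $[L_2(\cO)]^3\times[L_2(\Om)]^2\times\Ha$ such that
$\di\psi=0$ and the normal trace of $\psi$ is $\delta$ extended by zero to
$\pd\cO$. Its norm is given by
\[
\|\zeta\|_Z^2=\|\psi\|_\cO^2+\vr\|\bb\|^2+\|\delta\|_\Ha^2,
\]
and the component $\bb$ is dropped if $\vr=0$. The map $J\psi=(\psi;\psi|_\Om)$
embeds $\cV$ in $Z$, and $\|\psi\|_\cV\le\|\psi\|_V+\|J\psi\|_Z$. The phase space
is $\cH=Z\times W$. Up to the order of the components it is that of \cite{CR}.

\subsection{Stokes problem and a tangential lifting}
For $\beta=(\bb;\delta)$ with $\int\delta=0$ let $N_0\beta$ be the solution of the
homogeneous stationary Stokes system which equals $\beta$ on $\Om$ and zero on
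$S$. By \cite[Proposition~2.2]{CR},
\begin{equation}\label{N0}
\|N_0\beta\|_\cO\le C\|\beta\|,\qquad \|N_0\beta\|_V\le C|\beta|_{1/2}.
\end{equation}
It follows that $J\tV$ is dense in $Z$. Indeed, if $(\psi;\beta)\in Z$, then
$\beta$ is a limit in $[L_2(\Om)]^2\times\Ha$ of elements of $\hW$. The field
$\psi-N_0\beta$ has zero normal trace, so it is an $L_2$-limit of solenoidal
fields from $C_0^\infty(\cO)$, see \cite{Tem}.

For tangential data we need a lifting with a better $L_2$-bound. Let $A$ be the
positive operator in $[L_2(\Om)]^2$ generated by the form $a$. Then
$D(A^{1/4})=H^{1/2}_*$, and $D(A^{3/4})\subset H^{3/2}(\Om)$ by elliptic
regularity and interpolation.

\begin{proposition}\label{pr:lift}
There is a linear map $L:[H^{1/2}_*]^2\to V$ such that $L\bb|_\Om=(\bb;0)$ and
\[
\|L\bb\|_V\le C\|A^{1/4}\bb\|,\qquad \|L\bb\|_\cO\le C\|A^{-1/4}\bb\| .
\]
\end{proposition}
\begin{proof}
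Choose $l>0$ with $\overline\Om\times(-l,0)\subset\cO$, and a smooth function
$\chi(x_3)$ which equals $1$ near $0$ and vanishes for $x_3\le-l/2$. Let $B$ be
the fourth root of the clamped biharmonic operator, so that $D(B^s)=H^s_*$ for
$0\le s\le2$. In the cylinder put
\[
\phi=\chi(x_3)\,x_3e^{x_3B}\bb,\qquad
L\bb=(\pd_{x_3}\phi;\,-\pd_{x_1}\phi_1-\pd_{x_2}\phi_2),
\]
and extend both by zero. For $\lambda$ in the spectrum of $B$ and $j\le2$,
\[
\int_{-l}^0|\pd_{x_3}^j(\chi x_3e^{\lambda x_3})|^2dx_3\le C\lambda^{2j-3}.
\]
Hence $\|\phi\|_{H^k(\cO)}\le C\|B^{k-3/2}\bb\|$ for $k=1,2$. The field $L\bb$ is
solenoidal and has the required traces. Finally, the norms $\|B^{1/2}\cdot\|$ and
$\|A^{1/4}\cdot\|$ are equivalent, and so are their duals.
\end{proof}

\subsection{The nonlinear terms}
The potential energy of the shell and its derivative are
\begin{gather*}
\Pi(u)=\tfrac12\|\De w\|^2+\tfrac12(\sC\eps(u),\eps(u)),\\
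\la\Pi'(u),\beta\ra=(\De w,\De\delta)+
\big(\sN(u),\eps_0(\bb)+K\delta+\g w\odot\g\delta\big),
\end{gather*}
where $\odot$ is the symmetrized tensor product. Thus $\Pi$ is a continuous
polynomial on $W$. For $u^1,u^2\in W$ we always write
\begin{gather*}
\du=u^1-u^2=(y;z),\qquad w^\circ=\tfrac12(w^1+w^2),\qquad
\sN^\circ=\tfrac12(\sN(u^1)+\sN(u^2)),\\
e=\eps(u^1)-\eps(u^2)=\eps_0(y)+Kz+\g w^\circ\odot\g z,\qquad
P=\sC(Kz+\g w^\circ\odot\g z).
\end{gather*}
Then
\begin{multline}\label{dPi}
\la\Pi'(u^1)-\Pi'(u^2),\beta\ra=(\De z,\De\delta)
+(\sC e,\eps_0(\bb)+K\delta+\g w^\circ\odot\g\delta)\\
+(\sN^\circ,\g z\odot\g\delta).
\end{multline}
For $\beta=\du$ this equals
$Q:=\|\De z\|^2+(\sC e,e)+(\sN^\circ,\g z\otimes\g z)$.

\begin{proposition}
For all $u\in W$,
\begin{equation}\label{coer}
\|w\|_1\le C(1+\Pi(u)^{1/4}),\qquad \|u\|_W\le C(1+\Pi(u)^{3/4}).
\end{equation}
If $\|u^1\|_W,\|u^2\|_W\le R$, then
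\begin{equation}\label{gard}
c\|\du\|_W^2-C_R\|z\|^2\le Q\le C_R\|\du\|_W^2 .
\end{equation}
\end{proposition}
\begin{proof}
Since $\bu$ vanishes on $\Gamma$, we have
$\int{\rm tr}\,\eps(u)=\int(k_1+k_2)w+\frac12\|\g w\|^2$. By the Poincar\'e
inequality $\|\g w\|^2\le C(1+\|\eps(u)\|)$, which is the first bound. The
inequalities of Korn and Ladyzhenskaya give
\[
\|\bu\|_1\le C\big(\|\eps(u)\|+\|w\|+\|\g w\|\,\|\De w\|\big),
\]
and the second bound follows. For \eqref{gard} use $\|P\|\le C_R|z|_{3/2}$ and
$|(\sN^\circ,\g z\otimes\g z)|\le C_R|z|_{3/2}^2$, together with
$|z|_{3/2}\le|z|_2^{3/4}\|z\|^{1/4}$.
\end{proof}

Estimate \eqref{coer} is a quantitative form of the rigidity of a totally clamped
plate. In the static theory the use of this rigidity goes back to Rabier, see the
account in \cite{GM}.

In the next statement $\pd$ stands for any first order derivative.
\begin{proposition}\label{pr:prod}
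Let $w=g+q$, where $g,q\in H^2_0(\Om)$, $|w|_2\le R$ and $\|g\|_{5/2}\le R$
(the choice $g=0$ is allowed). Let $\sigma\ge|q|_{3/2}$, $z\in H^2_0(\Om)$ and
$\omega=|z|_{3/2}+\sigma|z|_2$. Then
\[
|\pd w\,\pd z|_{1/2}\le C_R\,\omega,\qquad
|z\,\pd z|_{1/2}+|\pd z\,\pd z|_{1/2}+|\pd w\,\pd z\,\pd z|_{1/2}
\le C_R|z|_2\,\omega .
\]
\end{proposition}
\begin{proof}
We apply \eqref{prod}. The products without $w$ are bounded by
$C|z|_{7/4}^2\le C|z|_{3/2}|z|_2$. The function $\pd g$ has an extension in
$H^{3/2}(\R^2)$, so it is a multiplier of $H^{1/2}_*$. Since $|q|_2\le C_R$,
interpolation gives
\begin{gather*}
|\pd q\,\pd z|_{1/2}\le C|q|_{7/4}|z|_{7/4}
\le C_R(\sigma|z|_2)^{1/2}|z|_{3/2}^{1/2},\\
|\pd q\,\pd z\,\pd z|_{1/2}\le C|q|_{11/6}|z|_{11/6}^2
\le C_R|z|_2(\sigma|z|_2)^{1/3}|z|_{3/2}^{2/3}.
\end{gather*}
This proves the claim.
\end{proof}

The critical term mentioned in the Introduction is
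\[
\cT(y,z,\delta)=(\sC\eps_0(y),\g z\odot\g\delta).
\]
We would like to bound it by $\|y\|_{3/2}|z|_2|\delta|_{1/2}$, but functions from
$H^1(\R^2)$ are not multipliers of $H^{1/2}(\R^2)$. The following splitting takes
the place of such a bound.

\begin{proposition}\label{pr:split}
For each $\theta\in(0,1)$ there are trilinear forms with
$\cT=\cT_\theta+\cT^\theta$ such that, with $C$ independent of $\theta$,
\begin{align}
|\cT^\theta(y,z,\delta)|&\le C\theta^{-1/2}\|y\|_{3/2}|z|_2|\delta|_{1/2},\label{T1}\\
|\cT_\theta(y,z,\delta)|&\le C\theta^{1/2}\|y\|_{3/2}|z|_{1/2}|\delta|_2,\label{T2}\\
|\cT_\theta(y,z,\delta)|&\le C\theta^{1/4}\|y\|_{1/2}|z|_{3/2}|\delta|_2,\label{T3}\\
|\cT_\theta(y,z,\delta)|&\le C\|y\|_1|z|_{3/2}|\delta|_{3/2}.\label{T4}
\end{align}
Let $y\in L_2(0,T;H^{3/2})\cap H^1(0,T;H^{1/2})$,
$z\in L_\infty(0,T;H^2_0)\cap H^1(0,T;H^{1/2}_*)$ and $\delta\in H^1(0,T;H^2_0)$.
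Then
\begin{equation}\label{Tid}
\cT(y,z,\delta_t)=\frac d{dt}\cT_\theta(y,z,\delta)+\cT^\theta(y,z,\delta_t)
-\cT_\theta(y_t,z,\delta)-\cT_\theta(y,z_t,\delta).
\end{equation}
\end{proposition}
\begin{proof}
Extend $z$ and $\delta$ by zero, and extend $y$ by a fixed operator which is
bounded from $H^s(\Om)$ to $H^s(\R^2)$ for $0\le s\le2$. Then $\cT$ is a linear
combination of the integrals
\[
\iint\hat f_1(-\xi-\eta)\hat f_2(\xi)\hat f_3(\eta)\,d\xi\,d\eta,\qquad
f_1=\pd y_j,\quad f_2=\pd z,\quad f_3=\pd\delta,
\]
where $\hat f$ is the Fourier transform. Put $\la\xi\ra=(1+|\xi|^2)^{1/2}$. Let
$\cT_\theta$ be the contribution of the region $\la\xi\ra\le\theta\la\eta\ra$,
and $\cT^\theta$ that of its complement. By H\"older's inequality and
\eqref{prod},
\[
\iint|\hat f_1(-\xi-\eta)\hat f_2(\xi)\hat f_3(\eta)|\,d\xi\,d\eta
\le C\prod_{i=1}^3\|f_i\|_{H^{s_i}(\R^2)}
\]
whenever $0\le s_i<1$ and $s_1+s_2+s_3=1$. We apply this after inserting a weight
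which is at least $1$ on the region of integration:
\[
\begin{array}{c|c|c}
\mbox{estimate}&\mbox{weight}&(s_1,s_2,s_3)\\ \hline
\eqref{T1}&(\la\xi\ra/(\theta\la\eta\ra))^{1/2}&(1/2,\,1/2,\,0)\\
\eqref{T2}&(\theta\la\eta\ra/\la\xi\ra)^{1/2}&(1/2,\,0,\,1/2)\\
\eqref{T3}&(2\la\eta\ra/\la\xi+\eta\ra)^{1/2}(\theta\la\eta\ra/\la\xi\ra)^{1/4}
&(0,\,3/4,\,1/4)\\
\eqref{T4}&1&(0,\,1/2,\,1/2)
\end{array}
\]
If $y$ and $z$ are smooth in time, \eqref{Tid} is the Leibniz rule. The general
case follows by mollification in time and \eqref{T1}--\eqref{T4}, because the
hypotheses imply $y\in C([0,T];H^1)$ and $z\in C([0,T];H^{3/2}_*)$.
\end{proof}

\section{Well-Posedness Theorem}\label{sec:WP}
We collect the loads in the functional
$\la G,\psi\ra=(G_f,\psi)_\cO+(\bar G,\bb)+(G_3,\delta)$ and assume only that
$G\in L_2(0,T;\cV')$. This covers $G_f$ with values in $V'$, $\bar G$ with values
in $H^{-1/2}(\Om)$, and $G_3$ with values in $H^{-1}(\Om)$ if $\al>0$ or in
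$H^{-1/2}(\Om)$ if $\al=0$.

\begin{definition}{\rm
Let $U_0=(\zeta_0;u_0)\in\cH$. We call $U=(Jv;u)\in L_\infty(0,T;\cH)$ a weak
solution of \eqref{fluid}--\eqref{bc} with the initial state $U_0$ if
$v\in L_2(0,T;V)$, $u(t)=u_0+\int_0^tv|_\Om$, and
\begin{equation}\label{weak}
(Jv(t),J\psi)_Z=(\zeta_0,J\psi)_Z
-\int_0^t\big[b(v,\psi)+\la\Pi'(u),\psi|_\Om\ra-\la G,\psi\ra\big]
\end{equation}
for every $\psi\in\tV$ and almost every $t$.}
\end{definition}

\begin{remark}{\rm
Since $J\tV$ is dense in $Z$, we may regard $Z$ as a subspace of $\tV'$. By
\eqref{weak}, $Jv\in H^1(0,T;\tV')$. Hence $U$ has a representative which is
weakly continuous in $\cH$, and we always use it. Mollifying the test function in
time we obtain
\begin{equation}\label{weak2}
(Jv,J\psi)_Z\Big|_s^t=\int_s^t\big[(Jv,(J\psi)_t)_Z-b(v,\psi)
-\la\Pi'(u),\psi|_\Om\ra+\la G,\psi\ra\big]
\end{equation}
for all $s\le t$ and all $\psi\in L_2(0,T;\tV)$ with $J\psi\in H^1(0,T;Z)$.
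Together with \cite[Remark~3.2]{CR} this shows that our weak solutions are those
of \cite{CR}.}
\end{remark}

The energy of a state $U=(\zeta;u)$ is $\cE(U)=\frac12\|\zeta\|_Z^2+\Pi(u)$.
For two solutions $U^1,U^2$ with loads $G^1,G^2$ we write
$\dU=U^1-U^2=(J\dv;\du)$, $\du=(y;z)$ and $\dG=G^1-G^2$.

\begin{theorem}\label{th:WP}
Let $\al,\vr,\ga\ge0$, $T>0$, $U_0\in\cH$ and $G\in L_2(0,T;\cV')$. Then problem
\eqref{fluid}--\eqref{bc} has exactly one weak solution on $[0,T]$, and the
following statements hold.
\begin{itemize}
\item[\bf(1)] $U\in C([0,T];\cH)$, $\bu\in L_2(0,T;H^{3/2}(\Om))$, and for all $t$
\begin{equation}\label{energy}
\cE(U(t))+\int_0^tb(v,v)=\cE(U_0)+\int_0^t\la G,v\ra .
\end{equation}
\item[\bf(2)] If $\|U_0^i\|_\cH+\|G^i\|_{L_2(0,T;\cV')}\le R$ for $i=1,2$, then
\begin{equation}\label{lip}
\max_{[0,T]}\|\dU\|_\cH^2+\int_0^T\big(\|\dv\|_V^2+\|y\|_{3/2}^2\big)
\le C_{R,T}\Big(\|\dU(0)\|_\cH^2+\int_0^T\|\dG\|_{\cV'}^2\Big),
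\end{equation}
where $C_{R,T}$ does not depend on $\al$ or $\ga$. The map $U_0\mapsto U(t)$ is
also sequentially weakly continuous.
\item[\bf(3)] If $\al=0$ and $G\in H^1(0,T;V')$, then
$t^5U_t\in L_\infty(0,T;\cH)$ and $t^5v_t\in L_2(0,T;V)$.
\end{itemize}
\end{theorem}

\subsection*{Proof of Theorem~\ref{th:WP}}
The constants in Steps 1, 2, 4 and 5 do not depend on $\al$ or $\ga$.

\step{Step 1. Existence.}
This part is essentially known \cite{CR,Ryz}. Take linearly independent
$\psi_1,\psi_2,\dots$ with dense span in $\tV$. We look for
\[
v_n=\sum_{j\le n}\dot c_j(t)\psi_j,\qquad
u_n=u_0+\sum_{j\le n}c_j(t)\psi_j|_\Om,\qquad c_j(0)=0,
\]
satisfying \eqref{weak} for $\psi=\psi_1,\dots,\psi_n$. This is a system of
ordinary differential equations with a positive mass matrix. Its solution obeys
the energy equality, with initial energy at most $\cE(U_0)$. Gronwall's lemma and
\eqref{coer} bound $(Jv_n;u_n)$ in $L_\infty(0,T;\cH)$ and $v_n$ in
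$L_2(0,T;V)$, so the solution exists on $[0,T]$.

We pass to a weakly-$*$ convergent subsequence. By \eqref{trace} and the
Aubin--Lions theorem \cite{Sim}, $w_n\to w$ in $C([0,T];H^s_*)$ for all $s<2$.
The expression $\Pi'(u)$ is affine in $\bu$, so $\Pi'(u_n)\to\Pi'(u)$
weakly-$*$ in $L_\infty(0,T;W')$. Hence the limit is a weak solution.

In Steps 2--4 we deal with arbitrary weak solutions. We may assume that they are
defined on $[0,T+1]$, since we can restart from $U(T)\in\cH$.

\step{Step 2. Regularity of the in-plane displacement.}
We claim that for any two weak solutions and all $s\le t$,
\begin{equation}\label{gain}
\int_s^t\|y\|_{3/2}^2\le C\Big[\|\dU(s)\|_\cH^2+\|\dU(t)\|_\cH^2
+\int_s^t\big(\|\dv\|_V^2+|P|_{1/2}^2+\|\dG\|_{\cV'}^2\big)\Big].
\end{equation}
The right-hand side is finite by Proposition~\ref{pr:prod}.

Let $y_n$ be the projection of $y$ on the first $n$ eigenvectors of $A$. In the
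difference of the relations \eqref{weak2} take $\psi=L\bb$ with
$\bb=A^{1/2}y_n$. By \eqref{dPi} the elastic term equals
$\|A^{3/4}y_n\|^2+(P,\eps_0(\bb))$. Extension by zero shows that
$|(P,\eps_0(\bb))|\le C|P|_{1/2}|\bb|_{1/2}$. The transversal trace of $\psi$
vanishes. Therefore Proposition~\ref{pr:lift} and \eqref{trace} give
\begin{gather*}
|(P,\eps_0(\bb))|+|b(\dv,\psi)|+|\la\dG,\psi\ra|
\le C\big(|P|_{1/2}+\|\dv\|_V+\|\dG\|_{\cV'}\big)\|A^{3/4}y_n\|,\\
|(J\dv,(J\psi)_t)_Z|\le C\|\dv\|_\cO\|A^{1/4}y_t\|+\vr\|A^{1/4}y_t\|^2
\le C\|\dv\|_V^2,
\end{gather*}
and $|(J\dv,J\psi)_Z|\le C\|\dU\|_\cH^2$. We apply Young's inequality and let
$n\to\infty$ to get \eqref{gain}. The choice $U^2=0$, $G^2=0$ shows that
$\bu\in L_2(0,T;H^{3/2})$ for every weak solution.

\step{Step 3. Continuity in time and the energy equality.}
Define $F$ by $\la F(u),\beta\ra=\la\Pi'(u),\beta\ra-(u,\beta)_W$. With
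$r=Kw+\frac12\g w\otimes\g w$ we have
\[
\la F(u),\beta\ra=\cT(\bu,w,\delta)+(\sC r,\eps_0(\bb)+\g w\odot\g\delta)
+(\sN(u),K\delta).
\]
Let $u$ be any function on $[0,T]$ such that
\begin{equation}\label{class}
\|u\|_{L_\infty(W)}+\|u_t\|_{L_2(H^{1/2}_*)}+\|\bu\|_{L_2(H^{3/2})}\le M .
\end{equation}
By Proposition~\ref{pr:prod} the last two terms of $\la F(u),\beta\ra$ are bounded
by $C_M|\beta|_{1/2}$. To the first term we apply Proposition~\ref{pr:split}. For
$\beta\in H^1(0,T;W)$, $\theta\in(0,1)$ and $s,t\in[0,T]$ this gives
\begin{equation}\label{pair}
\Big|\int_s^t\la F(u),\beta_t\ra\Big|\le C_{M,T}\Big[\theta^{1/4}\max_{[0,T]}|\delta|_2
+\theta^{-1/2}\|\beta_t\|_{L_2(H^{1/2}_*)}+\max_{[0,T]}|\delta|_{3/2}\Big].
\end{equation}

Put $f_h(t)=h^{-1}\int_t^{t+h}f$ for $0<h\le1$. Let $u$ and $\check u$ be the
displacements of two weak solutions, possibly equal. By Step 2 the time shifts of
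$u$ and the averages $u_h$ satisfy \eqref{class} with a common $M$. Thus
\eqref{pair} holds with $F(u)_k$ or $F(u_k)$ in place of $F(u)$, uniformly in
$k\in(0,1]$. The functions $\beta=\check u_h-\check u_{h'}$ are bounded in
$L_\infty(0,T;W)$. As $h,h'\to0$ they tend to zero in $H^1(0,T;H^{1/2}_*)$, and
so $\max|\delta|_{3/2}\to0$ by interpolation. Since $\theta$ is arbitrary,
\begin{equation}\label{small}
\lim_{h,h'\to0}\ \sup_{k,s,t}\Big(\Big|\int_s^t\la F(u)_k,\beta_t\ra\Big|
+\Big|\int_s^t\la F(u_k),\beta_t\ra\Big|\Big)=0 .
\end{equation}

By \eqref{weak}, for almost all $t$ and all $\psi\in\tV$,
\begin{equation}\label{aver}
((Jv_h)_t,J\psi)_Z+b(v_h,\psi)+(u_h,\psi|_\Om)_W+\la F(u)_h,\psi|_\Om\ra
=\la G_h,\psi\ra .
\end{equation}
Note that $v_h(t)\in\tV$, because its trace is
$\pd_tu_h=h^{-1}(u(t+h)-u(t))$. Subtract the relations \eqref{aver} for $h$ and
$h'$ and take $\psi=v_h-v_{h'}$, which tends to zero in $L_2(0,T;\cV)$. By
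\eqref{small},
\[
\sup_{s,t}\big|\,\|(U_h-U_{h'})(t)\|_\cH^2-\|(U_h-U_{h'})(s)\|_\cH^2\big|\to0 .
\]
Also $U_h\to U$ in $L_2(0,T;\cH)$. Averaging over $s$ shows that $U_h$ is a
Cauchy family in $C([0,T];\cH)$. Hence $U\in C([0,T];\cH)$.

It follows that $F(u)_h-F(u_h)\to0$ in $C([0,T];W')$. Write
$\check u_h=\beta+\check u_{h'}$, let $h\to0$ and then $h'\to0$. By
\eqref{small},
\begin{equation}\label{comm}
\lim_{h\to0}\int_s^t\la F(u)_h-F(u_h),\pd_t\check u_h\ra=0 .
\end{equation}
Now take $\psi=v_h$ in \eqref{aver} and integrate. By \eqref{comm} the elastic
terms give $\Pi(u_h)\big|_0^t+o(1)$, and \eqref{energy} follows. This proves (1).

\step{Step 4. The estimate for differences.}
We state it in a form which also serves on infinite time intervals.

\begin{proposition}\label{pr:diff}
Let $U^1,U^2$ be weak solutions on $[s,t]$ with $\|U^i\|_\cH\le R$. Let
$w^i=g^i+q^i$, where $g^i\in C([s,t];H^2_0)$ and $\|g^i\|_{5/2}\le R$. Put
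\[
d=|u^1_t|_{1/2}+|u^2_t|_{1/2},\qquad \sigma=|q^1|_{3/2}+|q^2|_{3/2}.
\]
Then for every $\kappa>0$, with constants independent of $s$ and $t$,
\begin{multline}\label{diff}
\|\dU(t)\|_\cH^2+\int_s^tb(\dv,\dv)\le C_R\|\dU(s)\|_\cH^2
+\kappa\int_s^t|z|_{3/2}^2\\
+C_{R,\kappa}\int_s^t\big[(d^2+\sigma^2)\|\dU\|_\cH^2+\|z\|^2
+\|\dG\|_{\cV'}^2+\|\dG\|_{\cV'}\|\dU\|_\cH\big].
\end{multline}
\end{proposition}
\begin{proof}
We use the corrected energy
\[
\Lambda=\tfrac12\|J\dv\|_Z^2+\tfrac12Q-\cT_\theta(y,z,w^\circ)+M\|z\|^2 .
\]
By \eqref{gard}, \eqref{T4} and interpolation we can fix $M=M(R)$ so that
\begin{equation}\label{equiv}
c_R\|\dU\|_\cH^2\le\Lambda\le C_R\|\dU\|_\cH^2
\quad\mbox{for all }\theta\in(0,1).
\end{equation}
For functions $u^i\in C^1([s,t];W)$ formula \eqref{dPi} gives
\[
\la\Pi'(u^1)-\Pi'(u^2),\du_t\ra=\tfrac12Q_t-\cT(y,z,w^\circ_t)-R_1,
\]
and \eqref{Tid} reads
$\cT(y,z,w^\circ_t)=\frac d{dt}\cT_\theta(y,z,w^\circ)+R_2$, where
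\begin{align*}
R_1&=(P,\g z\odot\g w^\circ_t)+\tfrac12(\sN^\circ_t,\g z\otimes\g z),\\
R_2&=\cT^\theta(y,z,w^\circ_t)-\cT_\theta(y_t,z,w^\circ)-\cT_\theta(y,z_t,w^\circ).
\end{align*}
Here
$\sN^\circ_t=\frac12\sum_i\sC(\eps_0(\bu^i_t)+Kw^i_t+\g w^i\odot\g w^i_t)$.
So each term of $R_1$ pairs a component of $u^i_t$ or $\pd u^i_t$ with a product
$z\,\pd z$, $\pd z\,\pd z$ or $\pd w^j\,\pd z\,\pd z$, times a smooth coefficient.
After extension by zero this is a pairing of $H^{-1/2}(\R^2)$ with
$H^{1/2}(\R^2)$. Put $\omega=|z|_{3/2}+\sigma|z|_2$. By
Propositions~\ref{pr:prod} and \ref{pr:split} and by \eqref{trace}, both $R_1$ and
$R_2$ make sense for weak solutions, and
\begin{gather*}
|P|_{1/2}\le C_R\,\omega,\qquad |R_1|\le C_R\,d\,|z|_2\,\omega,\\
|R_2|\le C\theta^{-1/2}d\,|z|_2\|y\|_{3/2}
+C_R\theta^{1/4}\|\dv\|_V\big(|z|_{3/2}+\|y\|_{3/2}\big).
\end{gather*}

Subtract the equations \eqref{aver} for $U^1$ and $U^2$, take $\psi=\dv_h$ and
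integrate. By \eqref{comm} we may replace $F(u^i)_h$ with $F(u^i_h)$ at the cost
of $o(1)$, and then apply the identities above to $u^i_h$. As $h\to0$ we have
$U^i_h\to U^i$ in $C(\cH)$, $v^i_h\to v^i$ in $L_2(\cV)$ and $y_h\to y$ in
$L_2(H^{3/2})$. The integrals of the multilinear forms in $R_1$ and $R_2$ are
continuous under this convergence. Hence
\[
\Lambda(t)+\int_s^tb(\dv,\dv)=\Lambda(s)
+\int_s^t\big[\la\dG,\dv\ra+R_1+R_2+2M(z,z_t)\big].
\]
By Young's inequality the last integrand does not exceed
\begin{multline*}
C_R\theta^{1/4}\big(\|\dv\|_V^2+\|y\|_{3/2}^2+\omega^2\big)\\
+C_{R,\theta}\big(d^2|z|_2^2+\|z\|^2+\|\dG\|_{\cV'}^2
+\|\dG\|_{\cV'}\|\dU\|_\cH\big).
\end{multline*}
We estimate $\int\|y\|_{3/2}^2$ by \eqref{gain} and use
$\omega^2\le2|z|_{3/2}^2+C\sigma^2\|\dU\|_\cH^2$. For small $\theta$ the terms
$C_R\theta^{1/4}\|\dU(t)\|_\cH^2$ and $C_R\theta^{1/4}\int\|\dv\|_V^2$ are
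absorbed on the left, by \eqref{equiv} and because $\nu>0$. The coefficient of
$\int|z|_{3/2}^2$ is $C_R\theta^{1/4}$, and we make it smaller than $\kappa$.
\end{proof}

\step{Step 5. Uniqueness and dependence on the data.}
By \eqref{energy}, \eqref{coer} and \eqref{trace}, the quantities
$\max\|U^i\|_\cH$ and $\int_0^Td^2$ are bounded in terms of $T$ and the norms of
the data. Apply \eqref{diff} with $g^i=0$ and $\kappa=1$. Then $\sigma$ is
bounded, and Gronwall's lemma together with \eqref{gain} gives \eqref{lip}. In
particular the solution is unique.

Let $U_0^n\to U_0$ weakly. The limit passage of Step 1 and uniqueness show that
$U^n\to U$ weakly-$*$ in $L_\infty(0,T;\cH)$. By \eqref{weak} and the formula for
$u(t)$, we get $U^n(t)\to U(t)$ weakly for every $t$. This proves (2).

\step{Step 6. Smoothing in the case $\al=0$.}
We first record an inequality which is valid for all $\al$. Consider two solutions
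bounded by $R$ with $\int z=0$, and a Lipschitz function $\chi(t)\ge0$. Taking
$\psi=\chi N_0\du$ in \eqref{weak2} and using \eqref{gard}, we find
\begin{multline}\label{equip}
c\int_s^t\chi\|\du\|_W^2\le-\chi(J\dv,JN_0\du)_Z\Big|_s^t
+\int_s^t(J\dv,(\chi JN_0\du)_t)_Z\\
+\int_s^t\chi\big[\la\dG,N_0\du\ra-b(\dv,N_0\du)+C_R\|z\|^2\big].
\end{multline}

Now let $\al=0$, so that $\cV=V$ and $\|J\psi\|_Z\le C\|\psi\|_V$. We claim that
\begin{equation}\label{interp}
\|J\psi\|_Z\le C\big(\eta\|\psi\|_V+\eta^{-4}\|J\psi\|_{\tV'}\big),
\qquad\psi\in V,\ \ 0<\eta\le1 .
\end{equation}
Let $\beta=\psi|_\Om$, and let $B$ be the operator from the proof of
Proposition~\ref{pr:lift}. Project $\beta$ on the spectral subspace
$\{B\le\eta^{-2}\}$, and correct the mean of the last component by a multiple of
$\chi_0$. This gives $\beta'\in\hW$ with
$\|\beta-\beta'\|\le C\eta\|\psi\|_V$ and
$\|\beta'\|_W\le C\eta^{-3}\|\psi\|_V$. Split $\psi$ into
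$\psi-N_0(\beta-\beta')\in\tV$ and $N_0(\beta-\beta')$. By \eqref{N0},
\[
\|J\psi\|_Z^2\le C\big(\eta^{-3}\|J\psi\|_{\tV'}+\eta\|J\psi\|_Z\big)\|\psi\|_V,
\]
which implies \eqref{interp}.

Extend $G$ to an element of $H^1(0,T+1;V')$. Take $U^1=U(\cdot+h)$ and $U^2=U$
with $0<h\le1$. Then
\[
\int_0^T\big(\|\dG\|_{V'}^2+|\du|_{1/2}^2+\|J\dv\|_{\tV'}^2\big)\le Ch^2 .
\]
Let $\varphi(t)=\min\{t,T-t,1\}$ and $I=\int_0^T\varphi^9\|\dU\|_\cH^2$. Apply
\eqref{lip} on $[s,T]$, multiply by $\varphi(s)^9$ and integrate in $s$. Since
$\int_0^t\varphi^9\ge c_Tt^{10}$, we obtain
\begin{equation}\label{wt}
\max_{[0,T]}t^{10}\|\dU(t)\|_\cH^2+\int_0^Tt^{10}\|\dv\|_V^2\,dt\le C(I+h^2).
\end{equation}
On the other hand, \eqref{equip} with $\chi=\varphi^9$ and \eqref{N0} give
\[
I\le C\int_0^T\big[\varphi^9\|J\dv\|_Z\|\dv\|_V
+\varphi^8\|\dv\|_V|\du|_{1/2}\big]+Ch^2 .
\]
Use \eqref{interp} with $\eta=\kappa\varphi(t)$, $0<\kappa\le1$, and Young's
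inequality. The result is
$I\le C\kappa\int_0^T\varphi^{10}\|\dv\|_V^2+C_\kappa h^2$. For small $\kappa$
this and \eqref{wt} yield $I\le Ch^2$. So the left-hand side of \eqref{wt} is
$O(h^2)$, which proves (3) and completes the proof of
Theorem~\ref{th:WP}.\hfill$\square$

\section{Stationary solutions}\label{sec:stat}
From now on $G\in\cV'$ does not depend on time. Let $v_*\in V$ be the field with
zero trace such that $b(v_*,\psi)=\la G,\psi\ra$ for all $\psi\in V$ with zero
trace. The substitution $v\mapsto v-v_*$ is a translation of $\cH$ which replaces
$G$ by $G-b(v_*,\cdot)$. Hence we may, and do, assume that $G$ vanishes on fields
with zero trace. Then
\[
\la G,\psi\ra=\ell(\psi|_\Om)\quad\mbox{for }\psi\in\tV,
\qquad\mbox{where }\ell(\beta)=\la G,N_0\beta\ra .
\]
Extend $\ell$ to a bounded functional on $W$ and put $\Psi=\Pi-\ell$. We regard
$\Psi'(u)$ as an element of $\hW'$. Fix $m\in\R$ and let $\cH_m=Z\times W_m$.
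By \eqref{weak} the set of stationary solutions in $\cH_m$ is
\[
\cS_m=\{(0;u):\ u\in W_m,\ \Psi'(u)=0\}.
\]

\begin{proposition}\label{pr:stat}
For all loads and curvatures $\Psi$ is bounded below and has bounded sublevel
sets, and $\cS_m$ is nonempty and compact. Every bounded sequence $u_n\in W_m$
with $\Psi'(u_n)\to0$ has a subsequence which converges in $W$ to a stationary
displacement.
\end{proposition}
\begin{proof}
By \eqref{coer} we have $\Psi\ge\frac12\Pi-C$, which gives the first assertion.
The map $u\mapsto\eps(u)$ is sequentially weakly continuous. So $\Psi$ attains its
minimum on $W_m$, and $\cS_m\ne\emptyset$. For a sequence as in the statement we
may assume that $w_n$ converges in $L_2(\Om)$. Then \eqref{gard} shows that $u_n$
is a Cauchy sequence in $W$.

It remains to bound $\cS_m$. We test $\Psi'(u)=0$ with
$\beta=(\bu;\frac12(w-m\chi_0))\in\hW$ and get
\[
\tfrac12\|\De w\|^2+(\sN(u),\eps(u))=\tfrac12(\sN(u),Kw)
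+\tfrac m2\la\Pi'(u),(0;\chi_0)\ra+\ell(\beta).
\]
The left-hand side is at least $\Pi(u)$. By \eqref{coer} the right-hand side is at
most $C(1+\Pi(u)^{3/4})$. Thus $\Pi(u)\le C$.
\end{proof}

\section{Existence and nonexistence of a global attractor}\label{sec:attr}
By Theorem~\ref{th:WP} the formula $S_tU_0=U(t)$ defines a continuous semiflow on
each $\cH_m$. As in \cite{CR}, a global attractor is a closed bounded strictly
invariant set which attracts bounded sets uniformly.

\begin{theorem}\label{th:attr}
Let $\al,\vr,\ga\ge0$, $G\in\cV'$ and $m\in\R$.
\begin{itemize}
\item[\bf(1)] For every $U_0\in\cH_m$ we have
${\rm dist}_\cH(S_tU_0,\cS_m)\to0$ as $t\to\infty$.
\item[\bf(2)] If $\al=0$ or $\ga>0$, then $(\cH_m,S_t)$ has a compact global
attractor of finite fractal dimension. Complete trajectories in it satisfy
$U_t\in L_\infty(\R;\cH)$. Every trajectory in $\cH_m$ converges to a single point
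of $\cS_m$.
\item[\bf(3)] If $\al>0$ and $\ga=0$, then for all $U_*\in\cS_m$ and $r,t>0$,
\[
\sup\{\|S_tU_0-U_*\|_\cH:\ U_0\in\cH_m,\ \|U_0-U_*\|_\cH\le r\}\ge r .
\]
Hence there is no bounded absorbing set and no global attractor.
\end{itemize}
\end{theorem}

For part (2) we need three known results.
\begin{itemize}
\item[(A)] \cite[Section~3.4]{Chu15}. A semiflow in a Banach space is called
quasi-stable on a set $\mathcal B$ if there are $T>0$, $q<1$, a Lipschitz map
$\mathcal K$ from $\mathcal B$ to a Banach space, and a compact seminorm
$\mathfrak n$ on that space, such that for all $U^1,U^2\in\mathcal B$
\[
\|S_TU^1-S_TU^2\|\le q\|U^1-U^2\|+\mathfrak n(\mathcal KU^1-\mathcal KU^2).
\]
If this holds on all bounded forward invariant sets, then the semiflow is
asymptotically smooth, and a compact global attractor has finite fractal
dimension.
\item[(B)] \cite[Corollary~2.29]{CL}. Suppose that an asymptotically smooth
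semiflow has a bounded set of equilibria and a continuous strict Lyapunov
function which is bounded on bounded sets and has bounded sublevel sets. Then it
has a compact global attractor.
\item[(C)] The \L ojasiewicz--Simon inequality \cite[Theorem~1]{FM}. Let $\Psi$ be
a real analytic function on a Hilbert space whose Hessian at a critical point
$u_*$ is Fredholm of index zero. Then there is $\vartheta\in(0,1/2]$ such that
$|\Psi(u)-\Psi(u_*)|^{1-\vartheta}\le C\|\Psi'(u)\|$ near $u_*$.
\end{itemize}
They apply to the affine spaces $\cH_m$ and $W_m$ after a translation.

\subsection*{Proof of Theorem~\ref{th:attr}}
Let $\Phi(U)=\cE(U)-\ell(u)$. The field $\int_s^tv$ lies in $\tV$ and has the
trace $u(t)-u(s)$. So \eqref{energy} takes the form
\begin{equation}\label{lyap}
\Phi(U(t))+\int_s^tb(v,v)=\Phi(U(s)).
\end{equation}
Thus $\Phi$ is a strict Lyapunov function. By Proposition~\ref{pr:stat} the sets
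$\cW_R=\{U\in\cH_m:\Phi(U)\le R\}$ are bounded. They are forward invariant, and
every bounded set lies in one of them. In Steps 1--5 all solutions lie in a fixed
$\cW_R$. The constants may depend on $R$ and on the parameters, but not on the
time interval. By \eqref{lyap} and \eqref{trace},
\begin{equation}\label{diss}
\int_0^\infty\big[b(v,v)+|u_t|_{1/2}^2\big]\le C .
\end{equation}

\step{Step 1 (what the dissipation controls).}
For two solutions put
\[
Y(s,t)=\|\dU(s)\|_\cH^2+\|\dU(t)\|_\cH^2+\int_s^t\big[b(\dv,\dv)+\|z\|^2\big].
\]
We claim that
\begin{align}
\int_s^t\|\dU\|_\cH^2&\le CY(s,t)\quad\mbox{if $\al=0$ or $\ga>0$},\label{obs1}\\
\int_s^t|z|_{3/2}^2&\le CY(s,t)\quad\mbox{in all cases}.\label{obs2}
\end{align}
If $\al=0$ or $\ga>0$, then
\begin{equation}\label{dom}
\|J\psi\|_Z^2+\|JN_0(\psi|_\Om)\|_Z^2\le Cb(\psi,\psi),\qquad\psi\in\cV .
\end{equation}
Also $b(N_0\du,N_0\du)\le C\|\du\|_W^2$. So \eqref{equip} with $\chi=1$ gives
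\eqref{obs1}, and hence \eqref{obs2}.

Let $\al>0$ and $\ga=0$. Let $D$ be the positive self-adjoint operator in $\Ha$
with domain $\widehat H^2_0(\Om)$ and $\|D\delta\|_\Ha=\|\De\delta\|$. By
interpolation $|\delta|_{3/2}\le C\|D^{1/2}\delta\|_\Ha$. Since
$|(f,\delta)_\Ha|\le C|f|_{1/2}|\delta|_{3/2}$, duality gives
$\|D^{-1/2}f\|_\Ha\le C|f|_{1/2}$ for $f\in\Ha$.

We take $\psi=N_0\beta$ with $\beta=(y;D^{-1}z)$ in the difference of the
relations \eqref{weak2}. Then
\[
(J\dv,(J\psi)_t)_Z=(\dv,N_0\beta_t)_\cO+\vr\|y_t\|^2+\|D^{-1/2}z_t\|_\Ha^2
\le C\|\dv\|_V^2 .
\]
Moreover $|b(\dv,\psi)|\le C\|\dv\|_V(\|y\|_1+|z|_1)$ and
$|(J\dv,J\psi)_Z|\le C\|\dU\|_\cH^2$. In \eqref{dPi} we use
$|D^{-1}z|_2\le C|z|_1$, and we estimate $\g z$ in $L_3$ and $\g w^\circ$,
$\g D^{-1}z$ in $L_6$. This gives
\begin{align*}
\la\Pi'(u^1)-\Pi'(u^2),\beta\ra&\ge a(y,y)+\|D^{1/2}z\|_\Ha^2
-C\big(\|y\|_1+|z|_{4/3}\big)|z|_{4/3}\\
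&\ge c\big(\|y\|_1^2+|z|_{3/2}^2\big)-C\|z\|^2,
\end{align*}
and \eqref{obs2} follows.

\step{Step 2 (stability uniformly in time).}
For a solution $U$ put $g(t)=\int_t^{t+1}w$ and $q=w-g$. We show that
\begin{equation}\label{gq}
\sup_{t\ge0}\|g(t)\|_{5/2}\le C,\qquad \int_0^\infty|q|_{3/2}^2\le C .
\end{equation}
Use \eqref{weak2} on $[t,t+1]$ with $\psi=N_0(0;\delta)$, where
$\delta\in\widehat H^2_0(\Om)$. We have $\|\psi\|_\cV\le C|\delta|_1$, and
$\sN(u)\g w$ is bounded in $L_{3/2}(\Om)$. With \eqref{diss} this gives
$|(\De g,\De\delta)|\le C|\delta|_{4/3}$. By subtracting $\chi_0\int\delta$ we
extend the bound to all $\delta\in H^2_0(\Om)$. So $\De^2g$ is bounded in
$H^{-4/3}(\Om)$, and by elliptic regularity $g$ is bounded in $H^{8/3}(\Om)$.

Next apply \eqref{obs2} to the pair $U(\cdot+h)$, $U$ with $0\le h\le1$. For this
pair \eqref{diss} gives
\begin{equation}\label{shift}
\int_0^\infty\|z\|^2\le h^2\int_0^\infty\|w_t\|^2\le Ch^2,
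\end{equation}
and so $Y(0,t)\le C$. Thus $\int_0^\infty|w(t+h)-w(t)|_{3/2}^2\,dt\le C$.
Integration over $h\in[0,1]$ completes the proof of \eqref{gq}.

For any two solutions we now apply Proposition~\ref{pr:diff} with these
decompositions. For small $\kappa$ the term $\kappa\int|z|_{3/2}^2$ is absorbed
by means of \eqref{obs2}. By \eqref{diss} and \eqref{gq} we have
$\int_0^\infty(d^2+\sigma^2)\le C$. Gronwall's lemma therefore gives, for all
values of the parameters,
\begin{equation}\label{stab}
\|\dU(t)\|_\cH^2+\int_s^tb(\dv,\dv)
\le C\Big(\|\dU(s)\|_\cH^2+\int_s^t\|z\|^2\Big),\qquad0\le s\le t .
\end{equation}

\step{Step 3 (convergence to the stationary set).}
By \eqref{stab} and \eqref{shift},
\[
\sup_{t\ge0}\|U(t+h)-U(t)\|_\cH^2\le C\big(\|U(h)-U(0)\|_\cH^2+h^2\big).
\]
So $U$ is uniformly continuous on $[0,\infty)$, and so is $\Psi'(u)$.

Fix $h$ and let $t\to\infty$. By \eqref{diss} the average $v_h(t)$ tends to zero
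in $V$, while its trace stays bounded in $W$. Hence $Jv_h(t)\to0$ in $Z$. Since
$h$ is arbitrary, uniform continuity gives $Jv(t)\to0$. Now \eqref{weak2} on
$[t,t+h]$ with $\psi=N_0\beta$, $\beta\in\hW$, shows that the average
$\Psi'(u)_h(t)$ tends to zero in $\hW'$. As before, $\Psi'(u(t))\to0$. Part (1)
follows from Proposition~\ref{pr:stat}.

\step{Step 4 (the attractor).}
Let $\al=0$ or $\ga>0$. By \eqref{obs1} and \eqref{stab},
\[
\int_0^T\|\dU\|_\cH^2\le C\Big(\|\dU(0)\|_\cH^2+\int_0^T\|z\|^2\Big).
\]
Take $t=T\ge1$ in \eqref{stab} and average over $s\in[0,T]$. We get
$\|\dU(T)\|_\cH^2\le CT^{-1}\|\dU(0)\|_\cH^2+C\int_0^T\|z\|^2$. For a large fixed
$T$ this implies
\begin{equation}\label{qs}
\|\dU(T)\|_\cH\le\tfrac12\|\dU(0)\|_\cH+C\|z\|_{(0,T)\times\Om}.
\end{equation}
By \eqref{lip} the map $U_0\mapsto w$ is Lipschitz from $\cW_R$ to
$H^1((0,T)\times\Om)$, and the $L_2$-norm is compact on this space. So the
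semiflow is quasi-stable on each $\cW_R$. By (A), (B) and
Proposition~\ref{pr:stat} it has a compact global attractor of finite fractal
dimension.

For a complete trajectory in the attractor let
$\Theta(h)=\sup_{t\in\R}\|U(t+h)-U(t)\|_\cH$. By \eqref{qs} and \eqref{shift} we
have $\Theta(h)\le\frac12\Theta(h)+Ch$. Hence $U_t\in L_\infty(\R;\cH)$.

\step{Step 5 (convergence to one equilibrium).}
Let again $\al=0$ or $\ga>0$. We use a discrete form of the usual \L ojasiewicz
argument, cf.\ \cite{HJ}. By part (1) the limit set of $U$ is a compact subset of
$\cS_m$, on which $\Psi$ equals $\Phi_\infty=\lim\Phi(U(t))$. The function $\Psi$
is a polynomial. By \eqref{gard} its Hessian is coercive up to a compact term, so
it is Fredholm of index zero. Applying (C) on a finite cover of the limit set, we
find $\vartheta\in(0,1/2]$ such that for large $t$
\begin{equation}\label{LS}
(\Phi(U(t))-\Phi_\infty)^{2-2\vartheta}
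\le C\big(\|Jv(t)\|_Z^2+\|\Psi'(u(t))\|_{\hW'}^2\big).
\end{equation}

Put $I_n=[5n+2,5n+3]$ and
\[
\Phi_n=\Phi(U(5n))-\Phi_\infty,\qquad
\rho_n^2=\Phi_n-\Phi_{n+1}=\int_{5n}^{5n+5}b(v,v).
\]
Apply \eqref{equip} to the pair $U(\cdot+h)$, $U$ with $|h|\le1$. We take $\chi$
piecewise linear, equal to $1$ on $I_n$ and supported in $[5n+1,5n+4]$. Since
$\du(t)=\int_t^{t+h}u_t$, estimate \eqref{dom} gives
\[
\int_{I_n}\|u(t+h)-u(t)\|_W^2\,dt\le C\rho_n^2 .
\]
Let $\chi_n\in C_0^\infty(I_n)$, $n\ge1$, be translates of one function with
integral $1$. Relation \eqref{weak2} with $\psi=\chi_nN_0\beta$ and \eqref{dom}
give $\|\int\chi_n\Psi'(u)\,dt\|_{\hW'}\le C\rho_n$. As $\Psi'$ is Lipschitz on
bounded sets, these two bounds imply
$\int_{I_n}\|\Psi'(u)\|_{\hW'}^2\le C\rho_n^2$. Integrating \eqref{LS} over $I_n$
we obtain $\Phi_{n+1}^{1-\vartheta}\le C\rho_n$ for large $n$.

If some $\Phi_n$ vanishes, the solution is eventually stationary. Otherwise
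$\rho_n>0$ for large $n$, and by concavity
$\Phi_{n+1}^\vartheta-\Phi_{n+2}^\vartheta\ge c\rho_{n+1}^2/\rho_n$. Therefore
\[
2\rho_{n+1}\le\rho_n+C(\Phi_{n+1}^\vartheta-\Phi_{n+2}^\vartheta),
\]
and $\sum\rho_n<\infty$. Thus $u_t\in L_1(0,\infty;L_2(\Om))$, and the limit set
is a point. This proves (2).

\step{Step 6 (nonexistence for $\al>0$, $\ga=0$).}
Let $D\xi_n=\lambda_n\xi_n$, with $\xi_n$ orthonormal in $\Ha$ and
$\lambda_n\to\infty$. The functions $\xi_n$ are smooth up to $\Gamma$, and
$\De^2\xi_n=\lambda_n^2M_\al\xi_n+p_n$ with constants $p_n$. Testing with $\chi_0$
gives $|p_n|\le C\lambda_n^2$. We first show that
\begin{equation}\label{eig}
\|\xi_n\|\le C\lambda_n^{-1}.
\end{equation}
Let $X$ be a smooth vector field equal to the outer normal on $\Gamma$. Multiply
the equation by $X\cdot\g\xi_n$ and integrate by parts. The left-hand side becomes
$-\frac12\|\De\xi_n\|_\Gamma^2+O(\|\xi_n\|_2^2)$, and the right-hand side is
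$O(\lambda_n^2)$. This is the Rellich bound $\|\De\xi_n\|_\Gamma\le C\lambda_n$.
Let $f\in H^2(\Om)\cap H^1_0(\Om)$ solve $M_\al f=\xi_n+{\rm const}$, with the
constant chosen so that $\int f=0$. Then $\|f\|_2\le C\|\xi_n\|$ and
\[
\lambda_n^2\|\xi_n\|^2=(\De^2\xi_n,f)
=(\De\xi_n,\De f)-(\De\xi_n,X\cdot\g f)_\Gamma\le C\lambda_n\|\xi_n\|,
\]
which is \eqref{eig}.

Put $\psi_n=N_0(0;\xi_n)$. By \eqref{N0} and \eqref{eig},
\[
\|\psi_n\|_\cO\le C\lambda_n^{-1},\qquad\|\psi_n\|_V\to0,\qquad\|J\psi_n\|_Z\to1,
\]
and $\psi_n\to0$ weakly in $\cV$. Let $U_*=(0;u_*)\in\cS_m$, and let $U_n$ be the
solution which starts from $(rJ\psi_n/\|J\psi_n\|_Z;\,u_*)$. By
Theorem~\ref{th:WP}, $U_n(s)\to U_*$ weakly for every $s$.

Two strong convergences follow on $(0,t)$. First, $v_n$ is bounded in
$L_2(0,t;V)$, the embedding $V\subset L_2(\cO)$ is compact, and $v_n(s)\to0$
weakly and boundedly in $L_2(\cO)$. Hence $v_n\to0$ in $L_2((0,t)\times\cO)$.
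Second, by \eqref{gain} and the Aubin--Lions theorem, $\g\bu_n$ converges in
$L_2(0,t;L_3)$ and $\g w_n$ converges in $C([0,t];L_6)$. Hence
$\sN(u_n)\g w_n\to\sN(u_*)\g w_*$ in $L_2((0,t)\times\Om)$.

Consider the functions $c_n=(Jv_n,J\psi_n)_Z$ and
$s_n=\lambda_n^{-1}(\De w_n,\De\xi_n)$. By \eqref{weak} and the eigenvalue
equation,
\begin{align*}
\dot c_n+\lambda_ns_n&=\la G,\psi_n\ra-b(v_n,\psi_n)-(\sN(u_n),K\xi_n)
-(\sN(u_n)\g w_n,\g\xi_n),\\
\dot s_n-\lambda_nc_n&=-\lambda_n(v_n,\psi_n)_\cO .
\end{align*}
Since $\ga=0$, we have $|b(v_n,\psi_n)|\le\nu\|v_n\|_V\|\psi_n\|_V$. Also
$\g\xi_n\to0$ weakly in $L_2(\Om)$. So both right-hand sides tend to zero in
$L_1(0,t)$. The homogeneous system is a rotation, $c_n(0)\to r$ and
$s_n(0)\to0$. Hence $c_n(t)^2+s_n(t)^2\to r^2$.

The numbers $c_n(t)$ and $s_n(t)-s_n(0)$ are the inner products of $U_n(t)-U_*$
with two orthogonal vectors of $\cH$ whose norms tend to $1$. By Bessel's
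inequality $\liminf\|U_n(t)-U_*\|_\cH\ge r$. Since $r$ and $t$ are arbitrary, no
bounded set attracts all balls. This completes the proof of
Theorem~\ref{th:attr}.\hfill$\square$

\begin{remark}{\rm
For $\al>0$ and $\ga=0$ the limit set of a trajectory is a connected subset of
$\cS_m$. It is therefore a point if the equilibria are isolated. We have not
proved this without that assumption: Step 5 relies on \eqref{dom}, which fails in
this case.}
\end{remark}

\end{document}
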